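\documentclass{amsart}
\usepackage[a4paper,hcentering]{geometry}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Kum}[1]{{#1}/{\pm1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}

\title{Kummer structures via a quadratic ring extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

How much of an abelian group $G$ survives when each $x$ is identified with $-x$?
Addition survives as a two-valued operation, taking the classes $\ov x,\ov y$ to the
unordered pair $\ov{x+y},\ov{x-y}$. Chalcraft and Fryers \cite{CF} gave four axioms for
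this operation, and proved that their only models are these quotients and the quotients
of 2-torsion groups by involutions. They also showed that the group can be recovered, and
found the models that arise in both ways. This paper gives a short, self-contained proof
of all of this (Theorem~\ref{thmMain}), with no finiteness assumption.

The idea is to treat $\ov x$ as if it were $2\cos x$. The classes span a commutative ring.
We adjoin one `exponential' $t$ to this ring, and then write down all the other
exponentials by a formula. They are units of a ring, so their multiplication is
well-defined and associative from the start. What remains is to show that they are closed
under multiplication. That comes down to counting the eight terms of one product
(Lemma~\ref{lemCount}), and the only way in which it can fail produces the second family of
models.

The proof in \cite{CF} defines a sum of two infinite sequences by colouring a grid, and
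checks associativity by a separate case analysis. For 4-torsion structures it starts
afresh, putting a pairing into normal form and passing from finite structures to infinite
ones. None of those steps is needed here. The other proof known to us is that of
Buchstaber, Gaifullin and Veselov \cite{BGV}, who work in the wider setting of involutive
commutative two-valued groups. They classify the finitely generated ones, obtain partial
results on the rest, and find a third family, which we do not treat because axiom A4 below
excludes its new members. They too construct the group law directly, and handle the
4-torsion case separately by cocycle methods.

Several ingredients are borrowed. The statements L1, L3, L4 and the action in
Lemma~\ref{lemAction} come from \cite{CF}, and are reproved here. Representing a group
element by a pair of classes is also an idea of \cite{CF} (an edge below is two consecutive
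terms of one of their strings), and appears in \cite{BGV} as well. Both papers use cocycle
identities like \eqref{eqCocycle}. The ring spanned by a multivalued group is a standard
object \cite{BVEP}, and formula \eqref{eqBracket} is the classical device for solving
d'Alembert's functional equation \cite{Kan}.

\section{Axioms and examples}

Unordered pairs may have repeated entries. Since we shall need $0$ and $2a$ for their
ring-theoretic meanings, we write $o$ and $a'$ for the elements called $0$ and $2a$ in
\cite{CF}.

\begin{definition}
A \emph{Kummer structure} is a set $K$ together with a map, written $a\ b\to c\ d$, from
unordered pairs in $K$ to unordered pairs in $K$, subject to these axioms.
\begin{enumerate}[{A}1.]
\item Some $o\in K$ satisfies $a\ o\to a\ a$ for all $a$.
\item Each $a$ has a \emph{double} $a'$, with $a\ a\to o\ a'$.
\item If $a\ b\to p_0\ p_1$ and $b\ c\to q_0\ q_1$, there is a $2\times2$ array $(s_{ij})$
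  whose rows are given by $a\ q_i\to s_{i0}\ s_{i1}$ and whose columns are given by
  $c\ p_j\to s_{0j}\ s_{1j}$.
\item If $a\ b\to c\ d$ then $a'\ b'\to c'\ d'$.
\end{enumerate}
The map determines $o$ and the doubles, and $o'=o$. We call $K$ \emph{2-torsion} if $a'=o$
for all $a$, and \emph{4-torsion} if $a''=o$ for all $a$.
\end{definition}

\begin{definition}
The \emph{Kummer} $\Kum G$ of an abelian group $G$ consists of the classes
$\ov x=\{x,-x\}$, with
$$\ov x\ \ \ov y\ \to\ \ov{x+y}\ \ \ov{x-y}.$$
A \emph{twisted group} $(G,\iota)$ is an abelian group with $2G=0$ and an automorphism
$\iota$ with $\iota^2=1$. Its \emph{twisted Kummer} $G/\iota$ consists of the classes
$\ov x=\{x,\iota x\}$, with
$$\ov x\ \ \ov y\ \to\ \ov{x+y}\ \ \ov{x+\iota y}.$$
\end{definition}

Both satisfy the axioms, with $o=\ov0$. The double of $\ov x$ is $\ov{2x}$ in the first
case and $\ov{x+\iota x}$ in the second, so a twisted Kummer is always 4-torsion. The
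\emph{rank} of a 2-torsion group is its dimension over $\FF_2$.

\section{The ring, and the 2-torsion group}

Let $K$ be a Kummer structure, and let $R$ be the $\QQ$-vector space with basis $K$.
Define a bilinear product on $R$ by
$$ab=c+d\quad\text{when}\quad a\ b\to c\ d.$$
It is commutative, and it is associative because $a(bc)$ and $(ab)c$ are both the sum of
the array in A3. By A1 the identity element is $o/2$, so that
$$o=2,\qquad a^2=2+a'.$$
A \emph{multiset} is a finite sum of elements of $K$, and $c\in r$ means that $c$ occurs in
the multiset $r$.

\begin{lemma}\label{lemFirst}
Let $a,b,c,d\in K$.
\begin{enumerate}[{L}1.]
\item The relation $c\in ab$ is symmetric in $a,b,c$. In particular $o\in ab$ if and only
  if $a=b$.
\item If $ac$ and $bd$ have a term in common, then so do $ab$ and $cd$.
\item If $ab=c+d$ then $cd=a'+b'$.
\item If $ab=c+d$, then $c=d$ if and only if $a'=o$ or $b'=o$.
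\item $R$ has no non-zero nilpotent elements.
\end{enumerate}
\end{lemma}

\begin{proof}
L1. Let $c\in ab$, and apply A3 to $a,b,b$. The row $ao=a+a$ meets the column $bc$, so
$a\in bc$. With commutativity this gives the symmetry, and then $o\in ab$ is equivalent to
$a\in bo=b+b$.

L2. By L1, each of the two conditions says that $o\in abcd$.

L3. A4 gives $(ab)^2=(2+a')(2+b')=4+2a'+2b'+c'+d'$, while $(c+d)^2=4+2cd+c'+d'$.

L4. By L1 and L3, $c=d$ is equivalent to $o\in a'+b'$.

L5. If $r=\sum r_aa\neq0$ then, by L1, the coefficient of $o$ in $r^2$ is at least
$\sum r_a^2>0$.
\end{proof}

\begin{lemma}\label{lemAction}
The set $A:=\{\,e/2\mid e\in K,\ e'=o\,\}$ is a 2-torsion group under the multiplication
of $R$. It acts on $K$ by multiplication, and $b\in Aa$ if and only if $a'=b'$.
\end{lemma}

\begin{proof}
Let $e'=o$. Then $(e/2)^2=1$, and for any $a\in K$ the element $b=(e/2)a$ lies in $K$ by
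L4. Since $b^2=a^2$, we have $b'=a'$. The case $a'=o$ shows that $A$ is closed under
multiplication.

Conversely, let $a'=b'$ and $ab=c+d$. Then $o\in a'b'=c'+d'$, say $c'=o$, and $b\in ca$
gives $b=(c/2)a$.
\end{proof}

\section{Edges}

Until Section~\ref{secSummary} we fix $g\in K$ with $g'\neq o$. Invert the element
$g'-2=g^2-4$, and adjoin a root of a quadratic:
$$R_g:=R[(g'-2)^{-1}],\qquad S:=R_g[t]/(t^2-gt+1).$$
Thus $t+t^{-1}=g$, and $t-t^{-1}$ is a unit, since its square is $g'-2$.

We use the same letter for an element of $R$ and its image in $S$. For $r,s\in R$ we write
$r\equiv s$ when the images agree, keeping $r=s$ for equality in $R$. By L5, $r\equiv s$ is
equivalent to $(g'-2)(r-s)=0$, that is, to $g'r+2s=g's+2r$. Hence, for multisets $r,s$,
\begin{equation}\label{eqCancel}
\text{if $r\equiv s$, $a\in r$ and $a\notin s$, then $a$ occurs at least twice in $g'r$.}
\end{equation}

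Let $s\mapsto s^*$ be the $R_g$-automorphism of $S$ exchanging $t$ and $t^{-1}$, and put
$T(s):=s+s^*$. For $a,c\in R$, the element
\begin{equation}\label{eqBracket}
[a,c]:=\frac{c-at^{-1}}{t-t^{-1}}
\end{equation}
has $T([a,c])=a$ and $T([a,c]t)=c$. It is the only such element, since
$T(st)-t^{-1}T(s)=s(t-t^{-1})$ for every $s\in S$. We shall also use the identity
\begin{equation}\label{eqCos}
T(u)T(v)=T(uv)+T(uv^{-1})\qquad\text{whenever }vv^*=1.
\end{equation}

\begin{definition}
An \emph{edge} is an ordered pair $(a,c)$ of elements of $K$ with $c\in ga$. Let
$E\subseteq S$ be the set of elements $[a,c]$, where $(a,c)$ is an edge.
\end{definition}

\begin{lemma}\label{lemInjective}
Different edges give different elements of $E$.
\end{lemma}

\begin{proof}
First suppose that $a,b\in K$ are distinct and $a\equiv b$. Then $g'a=a+a$ by
\eqref{eqCancel}. So $g'\in a^2$, which means $a'=g'$, and then $g''=o$ by L4.

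Now let $(a,c)$ and $(b,d)$ be edges with $a\equiv b$ and $c\equiv d$, and suppose
$a\neq b$. By A4 and the last paragraph, $c'\in g'a'=o+o$. Thus $c'\neq g'$, and the last
paragraph, applied to $c$ and $d$, shows that $c=d$. But then $a,b\in gc$, and the two
terms of $gc$ are equal by L4. This contradiction shows that $a=b$. The same argument for
the edges $(c,a)$ and $(d,b)$ gives $c=d$.
\end{proof}

\begin{lemma}\label{lemFormulae}
Let $(a,c)$ be an edge, with $ga=c+\tilde c$, and let $u=[a,c]$ and $e\in A$. Then
$$u^{-1}=u^*=[a,\tilde c],\qquad ut=[c,gc-a],\qquad eu=[ea,ec],\qquad u^2=[a',ac-g],$$
and each of the four pairs in brackets is an edge.
\end{lemma}

\begin{proof}
By L3, $c^2-gac+a^2=a^2-c\tilde c=2-g'$. So \eqref{eqBracket} gives $uu^*=1$.

To check each formula, we compute $T(s)$ and $T(st)$ for its left-hand side $s$. By
\eqref{eqCos},
$$T(u^*t)=T(ut^{-1})=ga-c,\quad T(ut^2)=gc-a,\quad T(u^2)=a^2-2,\quad T(u^2t)=ac-g,$$
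and the other values are immediate.

The first three pairs are edges by L1 and Lemma~\ref{lemAction}. For the fourth, L1 lets us
write $ac=g+h$ with $h\in K$. Then $a'\in gh$ by L3, so $h\in ga'$.
\end{proof}

\begin{definition}
Define $k\colon E\to K$ by $k([a,c])=a$ for each edge $(a,c)$.
\end{definition}

By the last two lemmas, $k$ is well-defined and onto, and its fibres are the sets
$\{u,u^{-1}\}$. By L4, $u=u^{-1}$ if and only if $k(u)'=o$. We have $1=[o,g]\in E$ and
$k(t)=g$, and the following hold in $R$:
\begin{equation}\label{eqRecurrence}
k(ut)+k(ut^{-1})=g\,k(u),\qquad k(eu)=e\,k(u)\quad(e\in A).
\end{equation}
Taking $u=1$ shows that $A$ embeds in $E$, and we identify it with its image. The group $N$
generated by $A$ and $t$ satisfies $N\subseteq E$ and $NE=E$.

\section{Multiplying edges}

\begin{definition}
Two elements $u,v\in E$ are \emph{dependent} if one of $u$, $v$, $uv$, $uv^{-1}$ lies in
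$N$, and \emph{independent} otherwise. Multiplying $u$ or $v$ by an element of $N$ does not
affect this.
\end{definition}

\begin{lemma}\label{lemDependent}
If $u,v$ are dependent, then $uv$ and $uv^{-1}$ lie in $E$, and
$k(u)k(v)=k(uv)+k(uv^{-1})$.
\end{lemma}

\begin{proof}
The statement is unchanged by exchanging $u$ and $v$, inverting $v$, or multiplying $v$ by
an element of $A$. So we may take $v=t^n$ or $v=ut^n$, and then $uv^{\pm1}\in E$ by
Lemma~\ref{lemFormulae}. As functions of $n$, both sides of the required identity satisfy
the recurrence $x_{n+1}+x_{n-1}=gx_n$, by \eqref{eqRecurrence}. It therefore suffices to
take $n=0,1$. In the notation of Lemma~\ref{lemFormulae}, the four cases are
\[
ao=a+a,\qquad ag=c+\tilde c,\qquad a^2=a'+o,\qquad ac=(ac-g)+g.\qedhere
\]
\end{proof}

For any $u,v\in E$, write $a=k(u)$, $b=k(v)$, $a_\pm=k(ut^{\pm1})$ and
$b_\pm=k(vt^{\pm1})$. By \eqref{eqCos} and $T(t^2)=g'$, we have in $S$
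\begin{equation}\label{eqTrace}
a_+b_++a_-b_-\equiv 2T(uv^{-1})+g'\,T(uv)=2ab+(g'-2)\,T(uv).
\end{equation}
So to find $T(uv)$ we need only evaluate the left-hand side.

\begin{lemma}\label{lemCount}
Let $u,v$ be independent. Then neither $a$, nor $b$, nor any term of $ab$, has double $o$
or $g'$. Moreover we can write $ab=p+q$, with $p,q\in K$, so that $T(uv)=q$ and
$T(uv^{-1})=p$.
\end{lemma}

\begin{proof}
If $x'\in\{o,g'\}$ then $x=k(n)$ for some $n\in N$, by Lemma~\ref{lemAction}. If $x$ is $a$
or $b$, this puts $u$ or $v$ in $N$. If $x\in ab$, then $b\in ax=k(un)+k(un^{-1})$ by
Lemma~\ref{lemDependent}, so $v^{\pm1}\in Nu$. Both contradict independence. This proves
the first statement, which applies equally to $a_\pm$ and $b_\pm$.

Let $ab=p+q$, so that $p\neq q$ by L4. The four products $a_ib_j$ ($i,j\in\{+,-\}$) have
sum
$$g^2ab=2p+2q+g'p+g'q.$$
Neither $p$ nor $q$ occurs in $g'p+g'q$, by L1, because $g'$ does not occur in $p^2$, $q^2$
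or $pq=a'+b'$. On the other hand each $a_ib_j$ contains $p$ or $q$, by L2, because $g$
occurs in both $aa_i$ and $bb_j$. So two of the products contain $p$, the other two contain
$q$, and their four remaining terms make up $g'p+g'q$.

Choose the names so that $p\in a_+b_+$. If $a_ib_j=p+r$, then $pr=a_i'+b_j'$ does not
contain $g'$, so $r\notin g'p$. Hence the two products containing $p$ have sum $2p+g'q$.
This sum does not contain $q$, whereas
$$a_+b_++a_+b_-=(ga_+)b\qquad\text{and}\qquad a_+b_++a_-b_+=a(gb_+)$$
each contain both terms of $ab$. So the second product containing $p$ is $a_-b_-$, and
$$a_+b_++a_-b_-=2p+g'q=2ab+(g'-2)q.$$
Comparison with \eqref{eqTrace} gives $T(uv)=q$, and then $T(uv^{-1})=p$ by \eqref{eqCos}.
\end{proof}

\begin{lemma}\label{lemProduct}
For any $u,v\in E$ there is a $w\in E$, with $k(w)\in k(u)k(v)$, such that either
\begin{enumerate}[(i)]
\item $w=uv$, or
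\item $g''=o$, $T(w)=T(uv^{-1})$ and $T(wt)=T(uvt)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lemDependent} we may assume that $u,v$ are independent. Take $p,q$ from
Lemma~\ref{lemCount}. The same lemma for $ut^{\pm1}$ and $v$ gives $f_\pm\in a_\pm b$ with
$T(uvt^{\pm1})=f_\pm$ and $f_\pm'\notin\{o,g'\}$. Note that $f_+\in gab=gp+gq$.

If $f_+\in gq$, then $w=[q,f_+]$ lies in $E$ and satisfies (i). Otherwise $w=[p,f_+]$ lies
in $E$, and for (ii) we need only show that $g''=o$. By \eqref{eqCos} we have
$f_++f_-\equiv gq$, so by \eqref{eqCancel} $f_+$ occurs at least twice in $g'f_++g'f_-$. It
does not occur in $g'f_+$, since $f_+'\neq g'$. Thus $g'f_-=f_++f_+$, and $g''=o$ by L4.
\end{proof}

\begin{lemma}\label{lemQuotient}
Suppose that $E$ is an abelian group under an operation $\diamond$, that
$u\mapsto u^{-1}$ is an automorphism of $(E,\diamond)$, and that
$k(u\diamond v)\in k(u)k(v)$ for all $u,v$. Then
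$$k(u)k(v)=k(u\diamond v)+k(u\diamond v^{-1}).$$
\end{lemma}

\begin{proof}
Both terms on the right occur on the left, so we are done if they differ. If they agree,
then $u\diamond v^{-1}$ equals $u\diamond v$ or $u^{-1}\diamond v^{-1}$. So $v=v^{-1}$ or
$u=u^{-1}$, and the two terms of $k(u)k(v)$ agree as well, by L4.
\end{proof}

\section{Non-4-torsion Kummer structures}

\begin{theorem}\label{thmNon4}
If $g''\neq o$, then $E$ is a group under multiplication and $K\cong\Kum E$.
\end{theorem}

\begin{proof}
Case (i) of Lemma~\ref{lemProduct} always holds, and $E$ is closed under inversion. Now
Lemma~\ref{lemQuotient} says that the bijection $\Kum E\to K$ induced by $k$ is an
isomorphism.
\end{proof}

The converse needs only our standing assumption $g'\neq o$.

\begin{lemma}\label{lemRecover}
If $K=\Kum G$, then $E$ is a group under multiplication, isomorphic to $G$.
\end{lemma}

\begin{proof}
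Let $g=\ov z$ and put $u_x=[\ov x,\ov{x+z}]$. Every element of $E$ has this form, since
$[\ov x,\ov{x-z}]=u_{-x}$, and $u_xt=u_{x+z}$ by Lemma~\ref{lemFormulae}. For $u=u_x$ and
$v=u_y$ we have
$$a_+b_++a_-b_-=2\,\ov{x-y}+g'\,\ov{x+y}=2ab+(g'-2)\,\ov{x+y},$$
so $T(u_xu_y)=\ov{x+y}$ by \eqref{eqTrace}. Replacing $x$ by $x+z$ gives
$T(u_xu_yt)=\ov{x+y+z}$. Thus $u_xu_y=u_{x+y}$. Finally, $u_x=1$ implies $\ov x=o$, so
$x=0$.
\end{proof}

\section{4-torsion Kummer structures}

In this section $K$ is 4-torsion. We shall see that case (ii) of Lemma~\ref{lemProduct}
describes a second group law, and that one of the two laws works for all pairs at once.

By A4 and L4, $V:=\{\,a'/2\mid a\in K\,\}$ is a subgroup of $A$. If $u\in E$ and $a=k(u)$,
then $k(u^2)=a'=k(a'/2)$, so
$$u^2=a'/2\in V.$$
In particular $t^4=1$. Since $t^2-1$ is a unit, $g'/2=t^2=-1$ in $S$, and $N=A\cup At$.

Since $u^{-1}=u^2u\in Au$, Lemma~\ref{lemAction} shows that $u,v\in E$ have the same square
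if and only if $v\in Au$. So squaring gives a bijection from the $N$-orbits in $E$ to the
$\FF_2$-vector space $W:=V/\{\pm1\}$. Two elements of $E$ are independent exactly when
their squares are linearly independent in $W$.

For $x,y\in V$, define an element of $S$ by
$$\beta(x,y):=\tfrac12(1+x+y-xy).$$
A polynomial identity over $\QQ$ holds for commuting elements of square $1$ as soon as it
holds for the values $\pm1$. On those values, $\beta$ is $-1$ when $x=y=-1$ and is $1$
otherwise. Hence $\beta$ is symmetric and multiplicative in each variable, and
$$\beta^2=1,\qquad \beta(x,x)=\beta(x,-1)=x,\qquad (1+xy)\beta=x+y,\qquad(1-xy)\beta=1-xy.$$

\begin{definition}
On the group $U:=\{\,s\in S\mid s^2\in V\,\}$, which contains $E$, define
$$u\circ v:=\beta(u^2,v^2)\,uv.$$
\end{definition}

The properties of $\beta$ show that $(U,\circ)$ is an abelian group with identity $1$, that
$u\circ u=1$, and that $u\mapsto u^{-1}$ is an automorphism. For $u=[a,c]$ and $v=[b,d]$ in
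$E$ we have
\begin{equation}\label{eqCirc}
T(u\circ v)=T(uv^{-1})=\tfrac12(ab+cd),\qquad T((u\circ v)t)=T(uvt)=\tfrac12(ad+bc).
\end{equation}
Indeed, if $x=u^2$ and $y=v^2$, then
$$T(uv)=(1+xy)uv,\qquad T(uv^{-1})=(x+y)uv,\qquad T(uvt)=(1-xy)uvt,$$
which gives the first equality in each pair. The second follows from \eqref{eqCos} and
$t^2=-1$. So the element $w$ in case (ii) of Lemma~\ref{lemProduct} is $u\circ v$.

\begin{lemma}\label{lemTwoLaws}
Let $u,v\in E$. If they are dependent, then $uv$ and $u\circ v$ both lie in $E$. If they
are independent, then $\beta(u^2,v^2)\notin N$, and exactly one of $uv$ and $u\circ v$ lies
in $E$. In either case, any $w\in\{uv,u\circ v\}\cap E$ has $k(w)\in k(u)k(v)$.
\end{lemma}

\begin{proof}
Put $x=u^2$ and $y=v^2$. In the dependent case one of $x$, $y$, $xy$ is $\pm1$, so
$\beta(x,y)\in\{1,x,y\}$. Now $x\,k(u)=k(u^3)=k(u)$, and likewise $y\,k(v)=k(v)$. So
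multiplication by $x$ or $y$ permutes the terms of $k(u)k(v)$, and everything follows from
Lemma~\ref{lemDependent} and \eqref{eqRecurrence}.

In the independent case, suppose that $e=\beta(x,y)$ lies in $N$. Then $e\in A$, because
$e^2=1$. Writing $h=g'/2$, and regarding $e,h,x,y$ as elements of $R$, we obtain
$$(1-h)(1+x+y-xy)=2(1-h)e.$$
The left side involves eight distinct elements of $A$, and the right side two. This is
impossible, as $A$ is linearly independent in $R$.

So $uv$ and $u\circ v$ have the same square but lie in different $N$-orbits, and at most
one of them is in $E$. By Lemma~\ref{lemProduct} one of them is, and it has the required
image under $k$.
\end{proof}

\begin{lemma}\label{lemUniform}
$E$ is closed under multiplication or under $\circ$. It is closed under both if and only if
$\rank V\leq2$.
\end{lemma}

\begin{proof}
There is no independent pair if and only if $\rank W\leq1$, so the second statement follows
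from Lemma~\ref{lemTwoLaws}.

For the first, write the 2-torsion groups $W$ and $U/N$ additively, the latter being formed
using ordinary multiplication. Then $\beta$ induces an alternating bilinear map
$W\times W\to U/N$, non-zero on every independent pair. Let $\sigma\colon W\to U/N$ take
the class of $u^2$ to the class of $u$, for $u\in E$, and put
$$\gamma(x,y):=\sigma(x)+\sigma(y)+\sigma(x+y).$$
If $u^2$ and $v^2$ have classes $x$ and $y$, then $uv\in E$ means $\gamma(x,y)=0$, and
$u\circ v\in E$ means $\gamma(x,y)=\beta(x,y)$. For independent $x,y$, both $\beta(x,y)$
and $\gamma(x,y)$ depend only on the plane $P=\langle x,y\rangle$. So
Lemma~\ref{lemTwoLaws} gives a unique $\lambda(P)\in\FF_2$ with
$\gamma(x,y)=\lambda(P)\beta(x,y)$. We must show that $\lambda$ is constant.

Let $x,y,z\in W$ be independent. From the definition of $\gamma$,
\begin{equation}\label{eqCocycle}
\gamma(x,y)+\gamma(x+y,z)=\gamma(x,z)+\gamma(x+z,y).
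\end{equation}
If $\lambda$ takes the values $i,j,l,m$ on these four planes, in order, this reads
$$(i+m)\beta(x,y)+(j+l)\beta(x,z)+(j+m)\beta(y,z)=0.$$
Up to permuting $x,y,z$, a non-trivial combination of these three values of $\beta$ is
$\beta(x,y)$, $\beta(x,y+z)$ or $\beta(x+y,x+z)$, and so is non-zero. Hence $i=m=j=l$.

Thus $\lambda$ agrees on any two planes with a line in common. Given any two planes, there
is a plane sharing a line with each, so $\lambda$ is constant.
\end{proof}

\begin{theorem}\label{thm4}
Let $K$ be 4-torsion, and let $g'\neq o$.

$K$ is isomorphic to a Kummer if and only if $E$ is closed under multiplication.

$K$ is isomorphic to a twisted Kummer $G/\iota$ if and only if $E$ is closed under $\circ$.
In that case $(G,\iota)$ is isomorphic to $(E,\circ)$ with the involution
$u\mapsto u^{-1}$.
\end{theorem}

\begin{proof}
Both `if' statements follow from Lemmas \ref{lemQuotient} and~\ref{lemTwoLaws}, and the
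first `only if' is Lemma~\ref{lemRecover}.

Let $K=G/\iota$ and $g=\ov z$, and put $u_x=[\ov x,\ov{x+z}]$. Then
$u_{\iota x}=[\ov x,\ov{x+\iota z}]=u_x^{-1}$, so every element of $E$ has this form. Since
$g'/2\equiv-1$, we have $\ov{s+z+\iota z}\equiv-\ov s$ for every $s\in G$. So for $u=u_x$
and $v=u_y$ the sums in \eqref{eqCirc} are
\begin{align*}
ab+cd&=2\,\ov{x+y}+\ov{x+\iota y}+\ov{x+\iota y+z+\iota z}\equiv2\,\ov{x+y},\\
ad+bc&=2\,\ov{x+y+z}+\ov{x+\iota y+z}+\ov{x+\iota y+\iota z}\equiv2\,\ov{x+y+z}.
\end{align*}
Thus $u_x\circ u_y=u_{x+y}$. As before, $u_x=1$ only for $x=0$, so $x\mapsto u_x$ is the
required isomorphism.
\end{proof}

\section{Summary}\label{secSummary}

We can now assemble the classification of \cite{CF}.

\begin{theorem}\label{thmMain}
Every Kummer structure $K$ is isomorphic to a Kummer $\Kum G$ or to a twisted Kummer
$G/\iota$. In the first case $K$ determines $G$ up to isomorphism, and in the second it
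determines $(G,\iota)$ up to isomorphism.

A Kummer $\Kum G$ is isomorphic to a twisted Kummer if and only if $4G=0$ and
$\rank 2G\leq2$ (which includes the case $2G=0$). A twisted Kummer $G/\iota$ is isomorphic
to a Kummer if and only if $\rank(1+\iota)G\leq2$.
\end{theorem}

\begin{proof}
If $K$ is 2-torsion, then $K=Ao$, and $(eo)(fo)=efo+efo$ for $e,f\in A$. So
$K\cong\Kum A=A/1$. Conversely, $\Kum G$ is 2-torsion exactly when $2G=0$, and $G/\iota$ is
2-torsion exactly when $\iota=1$. In both cases the operation is
$x\ y\to(x+y)\ (x+y)$, which determines $G$.

Otherwise choose $g$ with $g'\neq o$, and with $g''\neq o$ if possible. If $g''\neq o$,
then $K$ is a Kummer by Theorem~\ref{thmNon4}, and it is not a twisted Kummer because it is
not 4-torsion. If $K$ is 4-torsion, then Lemma~\ref{lemUniform} and Theorem~\ref{thm4} show
that it is a Kummer or a twisted Kummer, and is both exactly when $\rank V\leq2$. Now
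$\Kum G$ is 4-torsion exactly when $4G=0$, and then $x\mapsto\ov x/2$ identifies $2G$ with
$V$. For $G/\iota$ the same map identifies $(1+\iota)G$ with $V$.

Uniqueness follows from Lemma~\ref{lemRecover} and Theorem~\ref{thm4}, since $E$ and its
operations depend only on $K$ and $g$.
\end{proof}

\begin{remark}
The two supplements to the theorem in \cite{CF} also follow.

First, let $L=(\ZZ/2)^6/\iota$, where $\iota$ exchanges the basis vectors in pairs. Then
$K$ is a Kummer if and only if it has no substructure isomorphic to $L$. For $L$ is not a
Kummer, while a substructure of $\Kum G$ is the Kummer of its preimage in $G$. And if
$\rank(1+\iota)G\geq3$, we can choose $x_1,x_2,x_3\in G$ with the $(1+\iota)x_i$
independent; the six elements $x_i,\iota x_i$ are then independent, and their span gives a
copy of $L$.

Second, the reconstruction of the group is effective. When $K$ is not 2-torsion, the group
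elements are the edges. The product $w$ of two of them, under either law, has
$k(w)\in k(u)k(v)$, which leaves at most four candidate edges. By \eqref{eqTrace} or
\eqref{eqCirc}, each candidate can be tested by a finite calculation in $R$.
\end{remark}

\end{document}
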